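\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{esint}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\SO}{\operatorname{SO}(d)}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{Step #1. }}

\title{Stochastic homogenization of nonlinearly elastic laminates\\ by a partial Legendre transform}
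\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the two main theorems of Neukamm, Sch\"affner and Varga on random hyperelastic laminates near the rotations: the corrector representation and $C^3$-regularity of the homogenized energy, and the error estimates for periodic representative volume elements of size $L$. A quadratic null Lagrangian shows that the non-convex cell problem is solved by a layered deformation with constant traction. A partial Legendre transform then turns the cell energy into the spatial average of a local function of the medium, and the error estimates follow by Taylor expansion. The argument also improves the bound on the systematic error from $L^{-1}\ln L$ to $L^{-1}$.
\end{abstract}
\setlength{\parindent}{0pt}
\tableofcontents

\section{Introduction}

Consider a hyperelastic body whose properties vary randomly, on a fine scale, in the direction $e_d$ only. Its stored energy function has the form $W(\omega(x_d),F)$, where $\omega:\R\to\R$ is a stationary random field. The effective behaviour is described by the multi-cell formula of Braides \cite{Bra85} and M\"uller \cite{Mul87},
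\begin{equation}\label{eq:cell}
W_{\hom}(F):=\lim_{L\to\infty}W_{\hom,L}(\omega,F),\qquad
W_{\hom,L}(\omega,F):=\inf_{\varphi\in W^{1,p}_{\rm per}(\Box_L;\R^d)}\fint_{\Box_L}W(\omega(x_d),F+\nabla\varphi)\,dx .
\end{equation}
The problem is not one-dimensional a priori: $W$ is non-convex, and the layers can buckle under compression \cite{Mul87}. For $F$ near $\SO$, Neukamm, Sch\"affner and Varga \cite{NSV} answered two questions.
\begin{itemize}
\item[(Q1)] Is $W_{\hom}$ smooth, and can it be expressed through correctors?
\item[(Q2)] How well does a representative volume element (RVE) of size $L$ reproduce the energy $W_{\hom}$, the stress $DW_{\hom}$ and the tangent modulus $D^2W_{\hom}$?
\end{itemize}
We derive both answers from the identities
\begin{equation}\label{eq:intro}
W_{\hom,L}(\omega,\cdot)=\Big(\fint_0^L W(\omega(t),\cdot)^*\,dt\Big)^*,\qquad
W_{\hom}=\Big(\E\big[W(\omega(0),\cdot)^*\big]\Big)^*,
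\end{equation}
which hold near $\Id$. Here $*$ is a local Legendre transform in the last column of the matrix argument. The outcome is as follows.
\begin{itemize}
\item (Qualitative result). Theorem~\ref{T:1} is \cite[Theorem~2.4]{NSV}, without the hypothesis of $p$-growth from below with $p\geq d$.
\item (Quantitative result). Theorem~\ref{T:2} is \cite[Theorem~2.11]{NSV}, with systematic error $L^{-1}$ in place of $L^{-1}\ln L$, and with one random constant for all $F$.
\end{itemize}
We next compare the proof with earlier work and indicate where its ingredients come from.
\smallskip

{\it The original proof.} In \cite{NSV}, $W$ is first replaced by a smooth, globally convex integrand constructed in \cite{NS18}. The corrector equation is regularized by a massive term. Lipschitz, locality and stochastic growth estimates are then proved for the regularized corrector and for its first two linearizations, and the systematic error is split into localization and periodization errors. Identity \eqref{eq:intro} replaces all of these steps. The correctors are explicit functions of $\omega(x_d)$, and the spectral gap is used only to control averages $\fint_0^Lf(\omega(t))\,dt$. Beyond calculus and basic probability, we need only Morrey's inequality, which gives the uniformity in $F$.
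\smallskip

{\it Lamination formulas.} For linear laminates it is classical to solve the constitutive law for the quantities that jump across the layers and then to average; see \cite{Bac62} and \cite[Chapter~9]{Mil02}, and \cite{GMT93} for layered materials in linearized finite elasticity. Averaging Legendre transforms is equally classical for convex problems in one dimension \cite[Chapter~2]{Bra02}. Formula \eqref{eq:intro} combines these two ideas.
\smallskip

{\it Non-convexity.} We must show that the layered equilibrium minimizes the energy among all $d$-dimensional competitors. Adding a null Lagrangian for such a purpose is an idea of \cite{FT02,CDKM06}. It was brought to periodic homogenization, including laminates, in \cite{NS18}; see also \cite{CLZ26}. These works use the determinant. Lemma~\ref{L:support} is the analogue of the first step of the construction in \cite[Section~2]{NS18}, with the determinant replaced by its quadratic part at $\Id$. This is the null Lagrangian from the usual proof of Korn's first inequality. No convex extension or smoothing is needed afterwards.
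\smallskip

{\it Periodic RVEs.} The analysis of random and systematic errors by spectral gap estimates was developed in \cite{GO11,GNO15} and extended to monotone systems in \cite{FN21}. For linear equations with Gaussian-type coefficients in dimension $d>2$, a systematic error $O(L^{-d})$ without logarithm was obtained in \cite{CJOX22}, where the earlier logarithm is traced to the massive term that screens the periodization. Our treatment of both errors is the delta method of statistics \cite[Chapter~3]{vdV98}, taken to second order. The passage from a spectral gap to exponential moments is due to \cite{GM83,AS94}; we include the short argument.
\bigskip

{\bf Structure of the paper:} Section~\ref{S:2} states the theorems. Section~\ref{S:3} solves the cell problem, and Section~\ref{S:4} deduces the qualitative theorem. Section~\ref{S:5} estimates spatial averages, and Section~\ref{S:6} deduces the quantitative theorem.
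\smallskip

{\bf Notation.}
\begin{itemize}
\item $\Box_L:=(0,L)^d$ and $\Box:=\Box_1$. The symbol $\fint$ denotes the mean value.
\item $|\cdot|$ is the Euclidean norm of a tensor, and $\|u\|_{C^k}:=\max_{j\leq k}\sup|D^ju|$.
\item $B_r:=\{X\in\R^{d\times d}:|X|<r\}$ and $U_r:=\{F\in\R^{d\times d}:\dist(F,\SO)<r\}$.
\item We split a matrix as $X=(X',X_d)$, where $X_d=Xe_d$ is its last column. Accordingly $Du=(D'u,D_du)$, and $D_d^2u$ is the Hessian with respect to $X_d$.
\item The constants in $\lesssim$ and $O(\cdot)$ depend only on $\alpha$ and $d$, and in Sections~\ref{S:5} and~\ref{S:6} also on $\rho$.
\end{itemize}

\section{Setting and main results}\label{S:2}

The setting is that of \cite{NSV}. Let $\PP$ be a probability measure on the set $\Omega$ of measurable functions $\omega:\R\to\R$. Random fields, including $(\omega,t)\mapsto\omega(t)$, are understood to be jointly measurable. We use the following conditions.
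\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} (\textit{Stationarity}.) The finite-dimensional distributions of $\omega(\cdot+t)$ do not depend on $t\in\R$.
\item\label{P2} (\textit{Ergodicity}.) If $\F\in L^1(\Omega)$, then $\fint_0^L\F(\omega(\cdot+t))\,dt\to\E[\F]$ almost surely as $L\to\infty$.
\end{enumerate}
A random field $f$ on $\R^d$ is called stationary if $f(\omega,x)=\F(\omega(\cdot+x_d))$ almost everywhere for some random variable $\F$. In that case $\E[f]:=\E[\F]$. The law of $\omega(0)$ is denoted by $\nu$.

\begin{assumption}\label{A:W}
Let $\alpha>0$. The function $W:\R\times\R^{d\times d}\to[0,\infty]$ is Borel, and for each $a\in\R$:
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} $W(a,RF)=W(a,F)$ for all $R\in\SO$ and all $F$;
\item\label{W2} $W(a,\Id)=0$, and $W(a,F)\geq\alpha\dist^2(F,\SO)$ for all $F$;
\item\label{W3} $W(a,\cdot)\in C^3(\overline{U_\alpha})$, with norm at most $1/\alpha$.
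\end{enumerate}
\end{assumption}

The exponent $p\geq1$ in \eqref{eq:cell} is arbitrary.

\begin{theorem}[Correctors and regularity]\label{T:1}
Suppose \ref{P1}, \ref{P2} and Assumption~\ref{A:W}. There are $\bar\delta>0$ and $c\geq1$, depending only on $\alpha$ and $d$, such that the following holds for every $F\in U_{\bar\delta}$.
\begin{enumerate}[label=(\roman*)]
\item (Limit). $W_{\hom,L}(\omega,F)$ converges almost surely to a deterministic number $W_{\hom}(F)$.
\item (Corrector). Up to null sets, exactly one random field $\varphi_F:\Omega\times\R^d\to\R^d$ satisfies:
\begin{enumerate}[label=(\alph*)]
\item almost surely, $\varphi_F\in W^{1,\infty}_{\rm loc}(\R^d;\R^d)$, $\fint_\Box\varphi_F=0$, $\lim_{L\to\infty}L^{-1}\|\varphi_F\|_{L^\infty(\Box_L)}=0$, and
\begin{equation}\label{eq:corr}
\dive DW(\omega(x_d),F+\nabla\varphi_F)=0\quad\text{in }\R^d;
\end{equation}
\item $\varphi_F$ depends on $x$ only through $x_d$;
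\item $\nabla\varphi_F$ is stationary, $\E[\nabla\varphi_F]=0$, and $\|\nabla\varphi_F\|_{L^\infty(\R^d)}\leq c\dist(F,\SO)$ almost surely.
\end{enumerate}
Moreover,
\begin{equation}\label{eq:rep0}
W_{\hom}(F)=\E\Big[\fint_\Box W(\omega(x_d),F+\nabla\varphi_F)\,dx\Big].
\end{equation}
\item (Regularity). $W_{\hom,L}(\omega,\cdot)$ and $W_{\hom}$ belong to $C^3(U_{\bar\delta})$, and for $G,H\in\R^{d\times d}$,
\begin{align}
DW_{\hom}(F)\cdot G&=\E\Big[\fint_\Box DW(\omega(x_d),F+\nabla\varphi_F)\cdot G\,dx\Big],\label{eq:rep1}\\
D^2W_{\hom}(F)H\cdot G&=\E\Big[\fint_\Box D^2W(\omega(x_d),F+\nabla\varphi_F)(H+\nabla\varphi_{F,H})\cdot G\,dx\Big].\label{eq:rep2}
\end{align}
Here $\varphi_{F,H}$ is the only random field that almost surely satisfies
\begin{equation}\label{eq:lin}
\dive\big(D^2W(\omega(x_d),F+\nabla\varphi_F)(H+\nabla\varphi_{F,H})\big)=0\quad\text{in }\R^d,\qquad\fint_\Box\varphi_{F,H}=0,
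\end{equation}
and whose gradient is stationary with mean zero and finite second moment. It depends on $x$ only through $x_d$. Almost surely, $\|\nabla\varphi_{F,H}\|_{L^\infty(\R^d)}\leq c|H|$ and $L^{-1}\|\varphi_{F,H}\|_{L^\infty(\Box_L)}\to0$.
\item (Strong rank-one convexity). $D^2W_{\hom}(F)H\cdot H\geq\frac1c|H|^2$ for all $H$ of rank one.
\end{enumerate}
\end{theorem}
We prove this in Section~\ref{S:4}. The second theorem requires two more notions from \cite{NSV}.

\begin{definition}[Periodic approximation]\label{D:per}
A probability measure $\PP_L$ on $\Omega$, with expectation $\E_L$, is an $L$-periodic approximation of $\PP$ if it satisfies \ref{P1}, is carried by $L$-periodic functions, and gives $\omega|_{(-L/4,L/4)}$ the same law as $\PP$ does.
\end{definition}

\begin{definition}[Spectral gaps]
For a random variable $\F$ and a set $I\subset\R$ let
\[
|\partial_I\F|(\omega):=\sup_\zeta\limsup_{\tau\to0}\frac{|\F(\omega+\tau\zeta)-\F(\omega)|}{|\tau|},
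\]
where $\zeta$ runs over the measurable functions with $|\zeta|\leq1$ that vanish outside $I$. Put $I_s:=(s-1,s+1)$. The spectral gap estimates with constant $\rho>0$ for $\PP$ and for $\PP_L$ state, respectively, that for all $\F$
\[
\operatorname{Var}_{\PP}[\F]\leq\frac1{\rho^2}\E\Big[\int_\R|\partial_{I_s}\F|^2\,ds\Big],\qquad
\operatorname{Var}_{\PP_L}[\F]\leq\frac1{\rho^2}\E_L\Big[\int_0^L|\partial_{I_s+L\mathbb Z}\F|^2\,ds\Big].
\]
In the second estimate only $L$-periodic $\zeta$ are admitted.
\end{definition}

\begin{theorem}[RVE error]\label{T:2}
Suppose Assumption~\ref{A:W} and
\begin{equation}\label{eq:extra}
\|D^4W(a,\cdot)\|_{C(\overline{U_\alpha})}+\|\partial_aW(a,\cdot)\|_{C^3(\overline{U_\alpha})}\leq\frac1\alpha\qquad\text{for all }a\in\R.
\end{equation}
Let $\PP$ satisfy \ref{P1}, let $L\geq2$, and let $\PP_L$ be an $L$-periodic approximation of $\PP$. Assume that both measures satisfy their spectral gap estimates with constant $\rho$. Then there are $c=c(\alpha,d,\rho)$ and a random variable $\mathcal C$ with $\E_L[\exp(\mathcal C/c)]\leq2$ such that the following holds for $\ell\in\{0,1,2\}$ and all $F\in U_{\bar\delta}$, with $\bar\delta$ from Theorem~\ref{T:1}.
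\begin{enumerate}[label=(\roman*)]
\item (Random fluctuations).
\[
\big|D^\ell W_{\hom,L}(\cdot,F)-\E_L[D^\ell W_{\hom,L}(\cdot,F)]\big|\leq\mathcal C\,\dist^{2-\ell}(F,\SO)\,L^{-1/2}.
\]
\item (Systematic error).
\[
\big|\E_L[D^\ell W_{\hom,L}(\cdot,F)]-D^\ell W_{\hom}(F)\big|\leq c\,\dist^{2-\ell}(F,\SO)\,L^{-1}.
\]
\end{enumerate}
\end{theorem}
We prove this in Section~\ref{S:6}, where we also check that $W_{\hom}$ exists under these hypotheses.

\begin{remark}
In \cite{NSV} the conditions on $W(a,\cdot)$ are imposed for almost every $a$. It is enough here too that \ref{W1}--\ref{W3} hold on a Borel set $A$ with $\nu(A)=1$. Indeed, under $\PP$ and $\PP_L$, almost surely $\omega(t)\in A$ for almost every $t$. One restricts $a$ to $A$ throughout, and extends bounded Lipschitz functions from $A$ to $\R$ before applying Lemma~\ref{L:conc}.
\end{remark}

\section{Deterministic intermediate results}\label{S:3}

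From now on Assumption~\ref{A:W} is in force, and we write $u_a(X):=W(a,\Id+X)$. Since $u_a\geq0=u_a(0)$, we have $Du_a(0)=0$. The three results of this section are proved in Section~\ref{S:3proofs}.

\subsection{A quadratic null Lagrangian}

The quadratic form
\[
N(G):=(\tr G)^2-\tr(G^2)
\]
vanishes on matrices of rank one. It also satisfies
\begin{equation}\label{eq:null}
\int_{\Box_L}N(\nabla\psi)\,dx=\sum_{i,j}\int_{\Box_L}\big(\partial_i\psi_i\,\partial_j\psi_j-\partial_j\psi_i\,\partial_i\psi_j\big)\,dx=0\qquad\text{for }\psi\in H^1_{\rm per}(\Box_L;\R^d),
\end{equation}
by two integrations by parts and density of smooth functions.

\begin{lemma}[Supporting inequality]\label{L:support}
There are $\lambda>0$ and $r\in(0,\alpha/2]$, depending only on $\alpha$ and $d$, such that for all $a\in\R$, $X\in B_r$ and $G\in\R^{d\times d}$,
\begin{equation}\label{eq:support}
u_a(X+G)\geq u_a(X)+Du_a(X)\cdot G+\lambda\big(|G|^2-4N(G)\big).
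\end{equation}
\end{lemma}
Replacing $G$ by $tG$ and letting $t\to0$, we obtain on $B_r$
\begin{equation}\label{eq:LH}
D^2u_a\,G\cdot G\geq2\lambda\big(|G|^2-4N(G)\big),\qquad\text{and in particular}\qquad D_d^2u_a\geq2\lambda\Id .
\end{equation}

\subsection{The partial Legendre transform}

\begin{definition}
For $K\geq1$, let $\U_K$ be the set of $u\in C^3(B_{1/K})$ with
\[
u(0)=0,\qquad Du(0)=0,\qquad\|u\|_{C^3}\leq K,\qquad D_d^2u\geq K^{-1}\Id .
\]
\end{definition}
We write Hessians as block matrices with respect to $X=(X',X_d)$, and define for invertible $T$
\[
\Gamma\begin{pmatrix}P&Q\\Q^\top&T\end{pmatrix}:=\begin{pmatrix}QT^{-1}Q^\top-P&-QT^{-1}\\-T^{-1}Q^\top&T^{-1}\end{pmatrix}.
\]

\begin{lemma}[Partial Legendre transform]\label{L:leg}
For $K\geq1$ there is $K^*=K^*(K,d)\geq K$ such that the following holds for all $u,v\in\U_K$ and $Z\in B_{1/K^*}$.
\begin{enumerate}[label=(\roman*)]
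\item Exactly one $X=:S_u(Z)\in B_{1/K}$ satisfies $X'=Z'$ and $D_du(X)=Z_d$. The function
\begin{equation}\label{eq:leg}
u^*(Z):=Z_d\cdot X_d-u(X)=\max\big\{Z_d\cdot y-u(Z',y):(Z',y)\in B_{1/K}\big\}
\end{equation}
belongs to $\U_{K^*}$, and
\begin{equation}\label{eq:Dleg}
Du^*(Z)=\big(-D'u(X),X_d\big),\qquad D^2u^*(Z)=\Gamma\big(D^2u(X)\big).
\end{equation}
\item $|S_u(Z)-S_v(Z)|\leq K\,|D_d(u-v)(S_u(Z))|$.
\item Suppose also that $u,v\in C^4$ with $|D^4u|,|D^4v|\leq M$. Then $u^*\in C^4$ and, with $C=C(K,M,d)$,
\[
|D^4u^*(Z)|\leq C,\qquad|D^ju^*(Z)-D^jv^*(Z)|\leq C\|Du-Dv\|_{C^{j-1}}\quad\text{for }j=1,2,3.
\]
\end{enumerate}
\end{lemma}

\subsection{Solution of the cell problem}

By \ref{W3} and \eqref{eq:LH} there is $K_0=K_0(\alpha,d)\geq1/r$ such that every $u_a$, restricted to $B_{1/K_0}$, lies in $\U_{K_0}$. Set $K_1:=K_0^*$ and $K_2:=K_1^*$. For a Borel probability measure $\mu$ on $\R$ let
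\[
g_\mu:=\int u_a^*\,\mu(da).
\]
The maximum in \eqref{eq:leg} equals the supremum over rational $y$, so $u_a^*$ and its derivatives are Borel in $a$. By dominated convergence $g_\mu\in\U_{K_1}$. We may therefore apply Lemma~\ref{L:leg} a second time, and get $g_\mu^*\in\U_{K_2}$. For $X\in B_{1/K_2}$ define
\begin{equation}\label{eq:def}
Z:=S_{g_\mu}(X),\qquad\sigma(X):=Z_d,\qquad Y_a(X):=S_{u_a}(Z)\in B_{1/K_0}.
\end{equation}
Since $Y_a'=Z'=X'$, we can write $Y_a(X)=X+\xi_a(X)\otimes e_d$. Mechanically, $\Id+Y_a$ is the deformation gradient in material $a$, and $\sigma$ is the traction shared by all layers.

\begin{proposition}[Lamination formula]\label{P:lam}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For every $\mu$ we have $\xi_a(0)=0$, $\|\xi_a\|_{C^2}\lesssim1$ and, on $B_{1/K_2}$,
\begin{equation}\label{eq:three}
\int\xi_a\,\mu(da)=0,\qquad D_du_a(Y_a)=\sigma,\qquad\int u_a(Y_a)\,\mu(da)=g_\mu^* .
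\end{equation}
\item For $\omega\in\Omega$ and $L>0$ let $g_L:=\fint_0^Lu^*_{\omega(t)}\,dt$. Then
\begin{equation}\label{eq:lamL}
W_{\hom,L}\big(\omega,R(\Id+X)\big)=g_L^*(X)\qquad\text{for all }R\in\SO,\ X\in B_{1/K_2}.
\end{equation}
\end{enumerate}
\end{proposition}

\subsection{Proofs of deterministic intermediate results}\label{S:3proofs}

\begin{proof}[Proof of Lemma~\ref{L:support}]
Let $\kappa(G):=\dist(\Id+G,\SO)$.

\step1 There is $C_0=C_0(d)$ such that for all $G$
\begin{equation}\label{eq:rigid}
|G|^2-2N(G)\leq C_0\,\kappa(G)^2 .
\end{equation}
First consider $G_0=R-\Id$ with $R\in\SO$. In a suitable orthonormal basis, $R$ consists of planar rotations by angles $\theta_j$ and possibly one diagonal entry $1$. With $t_j:=1-\cos\theta_j\geq0$ we find
\[
N(G_0)-|G_0|^2=(\tr G_0)^2-2|\sym G_0|^2=4\Big(\sum_jt_j\Big)^2-4\sum_jt_j^2\geq0 .
\]
Any $G$ can be written as $G_0+E$ with such a $G_0$ and $|E|=\kappa(G)$. Expanding the quadratic form and using Young's inequality gives
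\[
2N(G)-|G|^2\geq|G_0|^2-C(d)\big(|G_0||E|+|E|^2\big)\geq-C_0|E|^2 .
\]

\step2 There is $C_1=C_1(\alpha,d)$ such that for $|X|\leq\alpha/2$ and all $G$
\begin{equation}\label{eq:breg}
u_a(X+G)-u_a(X)-Du_a(X)\cdot G\geq\alpha\kappa(G)^2-C_1|X||G|^2 .
\end{equation}
If $|G|\leq\alpha/2$, the left-hand side equals $\int_0^1(1-t)D^2u_a(X+tG)G\cdot G\,dt$. By \ref{W3} it differs by $O(|X||G|^2)$ from its value at $X=0$, which is $u_a(G)\geq\alpha\kappa(G)^2$.

If $|G|>\alpha/2$, we use that $\kappa$ is $1$-Lipschitz and $\kappa(G)\leq|G|$. By \ref{W2},
\[
u_a(X+G)\geq\alpha\kappa(X+G)^2\geq\alpha\kappa(G)^2-2\alpha|X||G|.
\]
Also $u_a(X)+|Du_a(X)||G|\lesssim|X|^2+|X||G|\lesssim|X||G|$. Since $|G|\leq\frac2\alpha|G|^2$, this gives \eqref{eq:breg}.
\smallskip

Together, \eqref{eq:rigid} and \eqref{eq:breg} prove the lemma with $\lambda:=\alpha/(2C_0)$ and $r:=\min\{\alpha/2,\lambda/C_1\}$.
\end{proof}

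\begin{proof}[Proof of Lemma~\ref{L:leg}]
Let $\Phi(X):=(X',D_du(X))$.

\step1 Proof of (i). Since $D_d^2u\geq K^{-1}\Id$ and the slices of $B_{1/K}$ are convex, $\Phi$ is injective and has an invertible derivative. Hence it is a $C^2$-diffeomorphism onto an open set. We show that this set contains every $Z$ with $|Z|<1/(4K^3)$. For $|y|=1/(2K)$,
\[
\big(D_du(Z',y)-Z_d\big)\cdot y\geq|y|\big(K^{-1}|y|-K|Z'|-|Z_d|\big)>0 .
\]
So the minimum of $u(Z',y)-Z_d\cdot y$ over $|y|\leq1/(2K)$ is attained in the interior, and there $\Phi(Z',y)=Z$. Thus $S_u=\Phi^{-1}$, and the second equality in \eqref{eq:leg} follows from convexity in $y$.

When we differentiate $Z_d\cdot X_d-u(Z',X_d)$ in $Z$, the terms containing the derivative of $X_d$ cancel. This gives the first formula in \eqref{eq:Dleg}. It shows that $u^*\in C^3$, and that $u^*\in C^4$ if $u\in C^4$. If $P,Q,T$ are the blocks of $D^2u(X)$, differentiating $\Phi(X)=Z$ yields
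\[
dX'=dZ',\qquad dX_d=T^{-1}(dZ_d-Q^\top dZ').
\]
The second formula in \eqref{eq:Dleg} follows. By the chain rule and induction, for $1\leq j\leq3$, and for $j=4$ if $u\in C^4$,
\begin{equation}\label{eq:poly}
D^ju^*(Z)=\Pi_j\big(X,Du(X),\dots,D^ju(X),T^{-1}\big).
\end{equation}
Here $\Pi_j$ is a polynomial that depends only on $j$ and $d$, and $T^{-1}$ is absent for $j=1$. Hence $\|u^*\|_{C^3}\leq C(K,d)$. Moreover $D_d^2u^*=T^{-1}\geq K^{-1}\Id$, and $S_u(0)=0$ gives $u^*(0)=0$ and $Du^*(0)=0$. So (i) holds for a sufficiently large $K^*\geq4K^3$.

\step2 Proof of (ii) and (iii). Let $X=S_u(Z)$ and $Y=S_v(Z)$. Then $X'=Y'$ and $D_dv(Y)=D_du(X)$, so
\[
K^{-1}|X-Y|^2\leq\big(D_dv(X)-D_dv(Y)\big)\cdot(X_d-Y_d)=D_d(v-u)(X)\cdot(X_d-Y_d).
\]
This is (ii). In the situation of (iii), the arguments of $\Pi_j$ in \eqref{eq:poly} are bounded, and $T\mapsto T^{-1}$ is Lipschitz on $\{T\geq K^{-1}\Id\}$. The claim thus follows from (ii) and
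\[
|D^iu(X)-D^iv(Y)|\leq|D^i(u-v)(X)|+(K+M)|X-Y|,\qquad1\leq i\leq j\leq3.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:lam}]
We use the notation \eqref{eq:def}.

\step1 Proof of (i). By \eqref{eq:Dleg} we have $Z=(X',D_dg_\mu^*(X))$ and $\xi_a(X)=D_du_a^*(Z)-X_d$. This gives $\xi_a(0)=0$, the $C^2$-bound, and $\int\xi_a\,\mu(da)=D_dg_\mu(Z)-X_d=0$. The second identity in \eqref{eq:three} is the definition of $S_{u_a}$. For the third, we use \eqref{eq:leg} twice:
\[
\int u_a(Y_a)\,\mu(da)=\int\big(Z_d\cdot(X_d+\xi_a)-u_a^*(Z)\big)\,\mu(da)=Z_d\cdot X_d-g_\mu(Z)=g_\mu^*(X).
\]

\step2 Proof of (ii). By \ref{W1} and the substitution $\varphi\mapsto R\varphi$ we may assume $R=\Id$. Let $\mu$ be the image of the uniform distribution on $(0,L)$ under $\omega$, so that $g_\mu=g_L$. Put $\varphi(x):=\int_0^{x_d}\xi_{\omega(t)}(X)\,dt$ on $\Box_L$. By \eqref{eq:three}, $\varphi$ extends to a periodic Lipschitz function, and its mean energy is $g_L^*(X)$.

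Let $\varphi+\psi$ be any competitor of finite energy. Then $\psi\in H^1_{\rm per}$ by \ref{W2}. The stress $\Sigma(x):=Du_{\omega(x_d)}(Y_{\omega(x_d)})$ depends only on $x_d$, and its last column is the constant $\sigma$. Hence $\int_{\Box_L}\Sigma\cdot\nabla\psi=0$. We apply \eqref{eq:support} at $Y_{\omega(x_d)}\in B_r$ with $G=\nabla\psi(x)$, integrate, and use \eqref{eq:null}:
\[
\fint_{\Box_L}u_{\omega(x_d)}(X+\nabla\varphi+\nabla\psi)\,dx\geq g_L^*(X)+\lambda\fint_{\Box_L}|\nabla\psi|^2\,dx .
\]
Thus $\varphi$ is a minimizer.
\end{proof}

\section{Proof of the qualitative result: Theorem~\ref{T:1}}\label{S:4}

From here on $g:=g_\nu$, and $\sigma$, $Y_a$, $\xi_a$ refer to $\mu=\nu$. For Theorem~\ref{T:1} we fix $c=c(\alpha,d)\geq\max\{1,1/(2\lambda)\}$ with $|D\xi_a|\leq c$, and set
\[
\bar\delta:=\min\Big\{\frac1{K_2},\frac1{(1+c)K_0}\Big\}.
\]

\begin{proof}[Proof of Theorem~\ref{T:1}]
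The set $U_{\bar\delta}$ is the union of the open balls $R(\Id+B_{\bar\delta})$, $R\in\SO$.

\step1 The limit and its regularity. Let $X\in B_{\bar\delta}$, $Z:=S_g(X)$ and $Z^L:=S_{g_L}(X)$. The point $Z$ is deterministic, so \ref{P2} gives
\begin{equation}\label{eq:lln}
g_L(Z)\to g(Z),\qquad Dg_L(Z)\to Dg(Z)\qquad\text{almost surely.}
\end{equation}
By Lemma~\ref{L:leg}(ii), $Z^L\to Z$. Since $|Dg_L|\leq K_1$, it follows that $g_L^*(X)=X_d\cdot Z^L_d-g_L(Z^L)\to g^*(X)$. In view of \eqref{eq:lamL}, this proves (i) with
\begin{equation}\label{eq:lam}
W_{\hom}\big(R(\Id+X)\big)=g^*(X)\qquad\text{for all }R\in\SO,\ X\in B_{\bar\delta}.
\end{equation}
As $g_L^*,g^*\in\U_{K_2}$, both $W_{\hom,L}(\omega,\cdot)$ and $W_{\hom}$ are of class $C^3$.

By \ref{W1}, the remaining assertions pass from $F$ to $RF$, with $\varphi_{RF}=R\varphi_F$ and $\varphi_{RF,RH}=R\varphi_{F,H}$. We may therefore assume that $F=\Id+X$ with $|X|=\dist(F,\SO)$.

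\step2 Existence of correctors. Put $\eta_a:=D\xi_a(X)H$ and $H_a:=H+\eta_a\otimes e_d$. Differentiating the first two identities in \eqref{eq:three} gives
\begin{equation}\label{eq:two}
\int\eta_a\,\nu(da)=0,\qquad\big(D^2u_a(Y_a)H_a\big)e_d=D\sigma(X)H .
\end{equation}
Define $\varphi_F$ and $\varphi_{F,H}$ as the functions of $x_d$ with mean zero on $\Box$ and
\[
\nabla\varphi_F=\xi_{\omega(x_d)}(X)\otimes e_d,\qquad\nabla\varphi_{F,H}=\eta_{\omega(x_d)}\otimes e_d .
\]
These gradients are stationary, have mean zero, and are bounded by $c|X|$ and $c|H|$. By \ref{P2} both functions are almost surely $o(x_d)$ as $x_d\to\infty$, which gives the sublinearity. A matrix field that depends only on $x_d$ is divergence-free if and only if its last column is constant. So \eqref{eq:corr} and \eqref{eq:lin} follow from \eqref{eq:three} and \eqref{eq:two}.

\step3 Uniqueness. Let $\varphi_F+v$ also satisfy (a)--(c). By the choice of $\bar\delta$, $X+\nabla(\varphi_F+v)$ takes values in $B_{1/K_0}$, where $D_d^2u_a\geq2\lambda\Id$. Both solutions have a traction that is constant in space. If $\tau(\omega)\in\R^d$ is the difference of the tractions, then
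\begin{equation}\label{eq:uniq}
2\lambda|\partial_dv|^2\leq\tau(\omega)\cdot\partial_dv\qquad\text{almost everywhere.}
\end{equation}
Averaging over $x_d\in(0,L)$ and using \ref{P2}, we get $2\lambda\E[|\partial_dv|^2]\leq\tau(\omega)\cdot\E[\partial_dv]=0$. Since $\fint_\Box v=0$, we conclude that $v=0$.

Now let $\varphi_{F,H}+v$ be a second linearized corrector. Being stationary, $\nabla v$ depends only on $x_d$. For $i<d$ we thus have $\nabla\partial_iv=\partial_i\nabla v=0$. So $\partial_iv$ is constant in space, and by \ref{P2} it equals $\E[\partial_iv]=0$. Hence $v$ depends only on $x_d$, and \eqref{eq:lin} says that $D_d^2u_{\omega(x_d)}(Y_{\omega(x_d)})\,\partial_dv$ is a constant $\tau(\omega)$. Then \eqref{eq:uniq} holds again, and $v=0$.

\step4 Representation formulas and rank-one convexity. By \ref{P1}, $\E[\fint_\Box f(\omega(x_d))\,dx]=\int f\,d\nu$ for bounded Borel $f$. So \eqref{eq:rep0} is the third identity in \eqref{eq:three}. Differentiating that identity, we find
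\[
Dg^*(X)\cdot G=\int Du_a(Y_a)\cdot G\,\nu(da)+\sigma\cdot\int D\xi_a(X)G\,\nu(da).
\]
The last integral vanishes identically in $X$, which proves \eqref{eq:rep1}. One more differentiation gives
\[
D^2g^*(X)H\cdot G=\int D^2u_a(Y_a)H_a\cdot G\,\nu(da),
\]
which is \eqref{eq:rep2}. For $G=H$, \eqref{eq:two} allows us to replace $G$ by $H_a$ under the integral. Then \eqref{eq:LH} yields
\[
D^2g^*(X)H\cdot H\geq2\lambda\int\big(|H_a|^2-4N(H_a)\big)\,\nu(da)\geq2\lambda\big(|H|^2-4N(H)\big),
\]
because $\eta_a$ has mean zero and $N(\eta_a\otimes e_d)=0$. If $H$ has rank one, then $N(H)=0$ and (iv) follows.
\end{proof}

\section{Stochastic intermediate results}\label{S:5}

In this section and the next we work under the hypotheses of Theorem~\ref{T:2}. By Definition~\ref{D:per}, every $\omega(t)$ has law $\nu$ under $\PP_L$ as well. This is the only relation between $\PP$ and $\PP_L$ that we use.

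\subsection{Estimates for spatial averages}

\begin{lemma}\label{L:conc}
Let $f:\R\to\R$ be bounded and $1$-Lipschitz, and set $A_L:=\fint_0^Lf(\omega(t))\,dt-\int f\,d\nu$. Then:
\begin{enumerate}[label=(\roman*)]
\item $\E_L[A_L]=0$ and $\E_L\big[\exp\big(\tfrac\rho4\sqrt L\,|A_L|\big)\big]\leq2$;
\item $A_L\to0$ as $L\to\infty$, $\PP$-almost surely.
\end{enumerate}
\end{lemma}

We apply this to the derivatives of the difference $g_L-g$. On $B:=B_{1/K_1}$ let
\[
h:=g_L-g,\qquad\varepsilon(Z):=|Dh(Z)|+|D^2h(Z)|+|D^3h(Z)| .
\]

\begin{lemma}\label{L:h}
We have $\|g\|_{C^4}+\|g_L\|_{C^4}\lesssim1$. For every $Z\in B$, \eqref{eq:lln} holds under $\PP$, and
\begin{equation}\label{eq:h}
\E_L[D^jh(Z)]=0\quad(0\leq j\leq3),\qquad\E_L[\varepsilon(Z)^2]\lesssim L^{-1}.
\end{equation}
Moreover, there is $c_1=c_1(\alpha,d,\rho)$ such that
\begin{equation}\label{eq:hsup}
\E_L\big[\exp\big(\sqrt L\,\|Dh\|_{C^1(B)}/c_1\big)\big]\leq2 .
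\end{equation}
\end{lemma}

\subsection{Proofs of stochastic intermediate results}

\begin{proof}[Proof of Lemma~\ref{L:conc}]
By Fubini's theorem, $A_L$ has mean zero under both measures.

\step1 Proof of (i), following \cite{AS94}. Let $\F:=\frac\rho2\sqrt L\,A_L$ and $m(\tau):=\E_L[e^{\tau\F}]$. The set $(I_s+L\mathbb Z)\cap(0,L)$ has measure at most $2$, so $|\partial_{I_s+L\mathbb Z}\F|\leq\rho/\sqrt L$. The spectral gap estimate for $e^{\tau\F/2}$ therefore gives
\[
m(\tau)-m(\tau/2)^2\leq\frac{\tau^2}4\,m(\tau).
\]
We iterate this with $\tau=2^{-k}$, $0\leq k<n$:
\[
m(2^{-n})^{2^n}\geq m(1)\prod_{k<n}\big(1-4^{-k-1}\big)^{2^k}\geq m(1)\Big(1-\sum_{k\geq0}2^k4^{-k-1}\Big)=\frac{m(1)}2 .
\]
Since $\F$ is bounded and centred, $m(\tau)=1+o(\tau)$, and the left-hand side tends to $1$. Hence $m(1)\leq2$, and likewise $m(-1)\leq2$. Thus $\E_L[e^{|\F|/2}]\leq(m(1)+m(-1))^{1/2}\leq2$.

\step2 Proof of (ii). We have $|\partial_{I_s}A_L|\leq2/L$, and this quantity vanishes unless $-1<s<L+1$. The spectral gap estimate for $\PP$ gives $\E[A_L^2]\lesssim1/L$. Hence $\sum_nA_{n^2}^2<\infty$ almost surely, and $A_{n^2}\to0$. Since $f$ is bounded and $(n+1)^2/n^2\to1$, the full limit follows.
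\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:h}]
By \eqref{eq:extra}, $|D^4u_a|\lesssim1$ and $\|u_a-u_b\|_{C^3}\lesssim|a-b|$ on $B_{1/K_0}$. Lemma~\ref{L:leg}(iii) and $u_a^*(0)=0$ give
\[
\|u_a^*\|_{C^4(B)}\lesssim1,\qquad\|u_a^*-u_b^*\|_{C^3(B)}\lesssim|a-b| .
\]
The first bound passes to the averages $g$ and $g_L$. By the second, Lemma~\ref{L:conc} applies to a fixed multiple of each entry of $a\mapsto D^ju_a^*(Z)$, $j\leq3$. This yields \eqref{eq:lln} and the first claim in \eqref{eq:h}. By convexity of the exponential it also yields $c_0=c_0(\alpha,d,\rho)$ such that
\[
\E_L\big[e^{w(Z)}\big]\leq2\quad\text{for all }Z\in B,\qquad\text{where }w:=\sqrt L\,\varepsilon/c_0 .
\]
The second claim in \eqref{eq:h} follows.

Let $q:=d^2+1$. Morrey's inequality on $B$ gives $\sqrt L\,\|Dh\|_{C^1(B)}\lesssim\bar w:=(\fint_Bw^q)^{1/q}$. The function $t\mapsto(q+\ln t)^q$ is concave on $[1,\infty)$, so Jensen's inequality gives $\bar w\leq q+\ln\fint_Be^w$. Hence $\E_L[e^{\bar w}]\leq2e^q$. Since $\E_L[e^{\bar w/n}]\leq(2e^q)^{1/n}$ for $n\geq1$, we obtain \eqref{eq:hsup}.
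\end{proof}

\section{Proof of the quantitative result: Theorem~\ref{T:2}}\label{S:6}

Step~1 of Section~\ref{S:4} used \ref{P2} only through \eqref{eq:lln}, which Lemma~\ref{L:h} provides. So $W_{\hom}$ exists on $U_{\bar\delta}$ and is given by \eqref{eq:lam}.

Write $F=R(\Id+X)$ with $|X|=\dist(F,\SO)$. By \eqref{eq:lamL} and \eqref{eq:lam}, the derivatives of $W_{\hom,L}-W_{\hom}$ at $F$ agree, up to a deterministic isometry, with those of
\[
\mathcal E:=g_L^*-g^*
\]
at $X$. Both $\mathcal E$ and $\E_L[\mathcal E]$ vanish at $0$ together with their gradients. Taylor's formula therefore gives, for $\ell\in\{0,1,2\}$,
\begin{equation}\label{eq:red}
|D^\ell\mathcal E(X)|\leq|X|^{2-\ell}\sup_{B_{\bar\delta}}|D^2\mathcal E|,\qquad
\big|\E_L[D^\ell\mathcal E(X)]\big|\leq|X|^{2-\ell}\sup_{B_{\bar\delta}}\big|\E_L[D^2\mathcal E]\big| .
\end{equation}
It remains to estimate the two suprema.

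\subsection{Random fluctuations}

\begin{proof}[Proof of Theorem~\ref{T:2}, part (i)]
Lemma~\ref{L:leg}(iii), applied to $g_L$ and $g$, gives $|D^2\mathcal E|\lesssim\|Dh\|_{C^1(B)}$. By \eqref{eq:hsup}, $\E_L[\|Dh\|_{C^1(B)}]\lesssim L^{-1/2}$. So \eqref{eq:red} yields
\[
\big|D^\ell\mathcal E(X)-\E_L[D^\ell\mathcal E(X)]\big|\leq\mathcal C\,|X|^{2-\ell}L^{-1/2},\qquad\mathcal C:=C\big(1+\sqrt L\,\|Dh\|_{C^1(B)}\big),
\]
with $C=C(\alpha,d,\rho)$. By \eqref{eq:hsup} and Jensen's inequality, $\E_L[\exp(\mathcal C/c)]\leq2$ for large $c$.
\end{proof}

\subsection{Systematic error}

\begin{proof}[Proof of Theorem~\ref{T:2}, part (ii)]
Fix any $X\in B_{\bar\delta}$. By \eqref{eq:red} it suffices to show $|\E_L[D^2\mathcal E(X)]|\lesssim1/L$. Let $Z:=S_g(X)$, which is deterministic, and let $Z^L:=S_{g_L}(X)$ and $\varepsilon:=\varepsilon(Z)\lesssim1$. By Lemma~\ref{L:leg}(ii), $|Z^L-Z|\lesssim\varepsilon$. We expand $D^jg_L$ around $Z$, using $\|g_L\|_{C^4}\lesssim1$ and $|D^{j+1}h(Z)|\leq\varepsilon$:
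\begin{equation}\label{eq:taylor}
D^jg_L(Z^L)-D^jg(Z)=D^jh(Z)+D^{j+1}g(Z)(Z^L-Z)+O(\varepsilon^2),\qquad j=1,2.
\end{equation}

\step1 The traction. Take $j=1$ and consider the last column. The left-hand side vanishes there, since $D_dg_L(Z^L)=X_d=D_dg(Z)$. As $Z^L$ and $Z$ differ only in the last column,
\[
Z^L_d-Z_d=-\big(D_d^2g(Z)\big)^{-1}D_dh(Z)+O(\varepsilon^2).
\]
By \eqref{eq:h}, $|\E_L[Z^L-Z]|\lesssim1/L$.

\step2 The Hessian. Let $\Delta:=D^2g_L(Z^L)-D^2g(Z)$. From \eqref{eq:taylor} with $j=2$, \eqref{eq:h} and Step~1 we get
\[
|\Delta|\lesssim\varepsilon,\qquad|\E_L[\Delta]|\lesssim1/L .
\]
Both Hessians lie in the compact convex set of symmetric block matrices of norm at most $K_1$ with $T\geq K_1^{-1}\Id$. The map $\Gamma$ is smooth near this set, so \eqref{eq:Dleg} gives
\[
D^2\mathcal E(X)=\Gamma\big(D^2g(Z)+\Delta\big)-\Gamma\big(D^2g(Z)\big)=D\Gamma\big(D^2g(Z)\big)\Delta+O(\varepsilon^2).
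\]
The coefficient of $\Delta$ is bounded and deterministic. Taking expectations and using \eqref{eq:h} completes the proof.
\end{proof}

\begin{remark}[Size of the systematic error]
In the notation of the last proof, \eqref{eq:leg} gives
\[
\mathcal E(X)+h(Z)=g_L(Z)-g_L(Z^L)-D_dg_L(Z^L)\cdot(Z_d-Z_d^L).
\]
Since $K_1^{-1}\Id\leq D_d^2g_L\leq K_1\Id$, the right-hand side is comparable to $|D_dg_L(Z)-X_d|^2$. Hence the systematic error of the energy is nonnegative and comparable to $\E_L\big[|\fint_0^L\xi_{\omega(t)}(X)\,dt|^2\big]$. The rate $L^{-1}$ is therefore attained whenever this variance has the central limit scaling.
\end{remark}

\end{document}
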